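\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Hess{\operatorname{Hess}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short construction of 2-positive Ricci curvature on highly connected manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crowley and Wraith proved that for $j\ge 2$, every $(2j{-}1)$-connected $2j$-parallelisable $(4j{+}1)$-manifold carries a metric of 2-positive Ricci curvature, up to connected sum with a homotopy sphere. We give a short proof, which also covers $j=1$. The exterior of each link on which surgery is needed is a fibre bundle over a sphere. We construct the surgery necks in the fibre before any twisting is introduced, and one explicit deformation of the fibre then makes the twisting negligible.
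\end{abstract}

\section{Introduction}
\label{sec:intro}

A closed manifold of dimension $4j{+}1$ is called highly connected if it is $(2j{-}1)$-connected, and $2j$-parallelisable if its tangent bundle can be trivialised over a $2j$-skeleton. All our manifolds are smooth and oriented, and homology has integer coefficients. Crowley and Wraith \cite[Theorem D]{CW1} showed that a manifold with both properties and with torsion-free homology admits positive Ricci curvature, possibly after connected sum with a homotopy sphere. In \cite{CW2} they allowed torsion, at the price of passing to the following weaker condition, studied by Wolfson \cite{Wo}.

\begin{definition}
For a Riemannian metric $g$, let $Ric_2(g)$ be the function whose value at each point is the sum of the two lowest eigenvalues of $Ric(g)$. If $Ric_2(g)>0$ everywhere, then $g$ has {\it 2-positive Ricci curvature}.
\end{definition}

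Our purpose is to give a simpler proof of the main result of \cite{CW2}.

\begin{theorem}[{\cite[Theorem 1.4]{CW2} for $j\ge2$}]
\label{thm:main}
For $j\ge1$, let $M$ be a closed $(2j{-}1)$-connected $2j$-parallelisable manifold of dimension $4j{+}1$. For some homotopy sphere $\Sigma^{4j+1}$, the manifold $M\sharp\Sigma$ carries a metric with $Ric_2>0$.
\end{theorem}

The construction in \cite{CW2} excludes $j=1$, whereas here that case needs no separate treatment. It concerns the simply-connected spin 5-manifolds, many of which are known to be Ricci positive by Sasakian methods \cite{BG}.

Topology reduces Theorem \ref{thm:main} to two operations: connected sum, and surgery on a link of at most two $2j$-spheres in $S^{4j+1}$. As in \cite{CW2}, we handle the first with Wolfson's version of the Gromov--Lawson construction \cite{GL}.

\begin{theorem}[\cite{Wo}; see also \cite{Ho}]
\label{thm:sum}
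In each dimension $n\ge3$, the class of closed manifolds carrying a metric with $Ric_2>0$ is closed under connected sum.
\end{theorem}

The difficulty lies in the second operation. We obtain it as a special case of the next theorem. Let $E$ be a Euclidean vector bundle. Each unit vector $z\in\R^2$ defines a {\it constant section} $(z,0)$ of the unit sphere bundle $S(\R^2\oplus E)$. The normal bundle of this section is $\R\oplus E$.

\begin{theorem}
\label{thm:sections}
Let $p,k\ge2$, and let $E\to S^p$ be a Euclidean vector bundle of rank $k$ such that $\R\oplus E$ is trivial. Every manifold obtained from $S(\R^2\oplus E)$ by surgery on $r\ge1$ distinct constant sections, with arbitrary framings, carries a metric with $Ric_2>0$.
\end{theorem}

The exterior of these sections is a bundle over $S^p$ with structure group $O(k)$. Its fibre $F$ is $S^{k+1}$ with $r$ balls removed. It is easy to give $F$ an invariant metric with $Ric_2>0$ and cylindrical ends, and the product of $F$ with a small round $S^p$ then has $Ric_2>0$ too. What remains is the twisting of the bundle. The usual remedy of scaling down the fibre is of no use, since it magnifies the negative Ricci eigenvalue of $F$. Instead we shrink only the $O(k)$-orbits, replacing their radius $\psi$ by
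$$\psi\,(1+s\psi^2)^{-\eta/2}.$$
This lowers the Ricci eigenvalues by at most $O(\eta)$, {\it uniformly in $s$}. As $s\to\infty$ the orbits collapse, and the effect of the twisting disappears.

Several ingredients come from \cite{CW2}: the use of a graph of degree $m$ to realise linking number $m$, connection metrics with thin fibres, and the rounding and untwisting of such metrics along a long cylinder. We prove what we need of these, and quote no result from that paper. The difference is the order of construction. Crowley and Wraith first build a twisted metric on the ambient sphere, and then open a surgery neck inside it, starting from normal spheres which are not round. This requires the long curvature analysis of \cite[\S5]{CW2}. Here the necks are made first, in a round sphere, and Proposition \ref{prop:thin} takes the place of that analysis.

Surgery on several parallel copies of a small sphere goes back to Sha and Yang \cite{SY}, and the treatment of framings by means of connections to Wraith \cite{Wr}. Warping functions of the shape displayed above are familiar from open manifolds of positive Ricci curvature, as in \cite{We}. We also mention that Reiser and Tripaldi \cite{RT} have treated highly connected $(4j{+}1)$-manifolds under a different weakening of Ricci positivity, namely positive Bakry--\'Emery Ricci curvature, using surgery on linked totally geodesic spheres.

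The reduction to links is carried out in \S\ref{sec:top}, and in \S\ref{sec:links} we turn the links into constant sections. The metrics on the fibre are constructed in \S\ref{sec:metrics}. In \S\ref{sec:surgery} we prove Theorem \ref{thm:sections} and deduce Theorem \ref{thm:main}. The Appendix derives a standard estimate for connection metrics.

\section{Highly connected manifolds and handlebodies}
\label{sec:top}

In this section and the next, $k=2j\ge2$. A {\it handlebody} is a manifold $W$ formed by attaching $(k{+}1)$-handles to $D^{2k+2}$ along a framed link of $k$-spheres in $S^{2k+1}$. Its boundary is the result of surgery on that link. The reduction below is that of \cite[\S2]{CW2}, and rests on two earlier theorems of differential topology.

\begin{theorem}[{\cite[Theorem 7.1]{CW1}; see \cite{Sm} for $j=1$}]
\label{thm:bound}
If $M$ is as in Theorem \ref{thm:main}, there are a homotopy sphere $\Sigma$ and a handlebody $W$ with $M\sharp\Sigma\cong\partial W$.
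\end{theorem}

\begin{theorem}[{\cite[p.\,168]{Wa}}]
\label{thm:wall}
Let $W$ be a handlebody, and let $\lambda$ be the skew-symmetric intersection form on $H=H_{k+1}(W)$. Representing classes by embedded spheres and taking normal bundles gives a well-defined function $\mu\colon H\to\pi_k(SO(k{+}1))$, which satisfies
$$\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y)[TS^{k+1}].$$
The isomorphism class of $(H,\lambda,\mu)$ determines $W$ up to diffeomorphism, and boundary connected sum corresponds to orthogonal sum.
\end{theorem}

In particular, $W$ is determined by the values of $\lambda$ and $\mu$ on a basis. The handles provide one basis $\{e_i\}$, in which the off-diagonal entries of $\lambda$ are, up to sign, the linking numbers of the attaching spheres. Twisting the framing of the $i$-th sphere by $\alpha\in\pi_k(SO(k{+}1))$ twists the clutching function of the $i$-th normal bundle by $\alpha$. Thus on a given link, the framings can be chosen to realise any prescribed values $\mu(e_i)$.

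For $m\in\Z$, choose a smooth map $f\colon S^k\to S^k$ of degree $m$. Write
$$S^{2k+1}=(S^k\times D^{k+1})\cup(D^{k+1}\times S^k),$$
and let $L_m\subset S^k\times D^{k+1}$ be the link with components
$$\{(x,0)\mid x\in S^k\}\qquad\text{and}\qquad\{(x,\tfrac12f(x))\mid x\in S^k\}.$$
The complement of the first component deformation retracts to $\{0\}\times S^k$, and on the second component the retraction is $f$. So the linking number is $\pm m$.

\begin{proposition}
\label{prop:top}
If $M$ is as in Theorem \ref{thm:main}, there is a homotopy sphere $\Sigma$ such that $M\sharp\Sigma$ is a connected sum of manifolds, each obtained from $S^{2k+1}$ by surgery on a framed, possibly empty, sublink of some $L_m$.
\end{proposition}

\begin{proof}
Take $\Sigma$ and $W$ from Theorem \ref{thm:bound}. By the normal form for skew-symmetric integer matrices \cite[Chapter IV]{Ne}, $H_{k+1}(W)$ has a basis in which $\lambda$ is block diagonal, with blocks of the forms $(0)$ and $\left(\begin{smallmatrix}0&m\\-m&0\end{smallmatrix}\right)$. Realise each block by a handlebody, using one component of $L_0$ in the first case and $L_{\pm m}$ in the second. Choose the framings to give the required values of $\mu$ on the basis. By Theorem \ref{thm:wall}, $W$ is the boundary connected sum of these handlebodies, or a disc if there are no blocks. Now take boundaries.
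\end{proof}

\section{Linked spheres as constant sections}
\label{sec:links}

The sphere $S^{2k+1}$ is itself the result of a surgery on $S^k\times S^{k+1}$. We put this surgery on the same footing as those on $L_m$.

\begin{proposition}
\label{prop:links}
Let $f$ be the map defining $L_m$, and let $E=f^*TS^k$. Then $\R\oplus E$ is trivial, and the result of surgery on any framed sublink of $L_m$ can be obtained from $S(\R^2\oplus E)$ by surgery on one, two or three constant sections.
\end{proposition}

\begin{proof}
We have $E_x=f(x)^\perp\subset\R^{k+1}$. The isometries
$$\R^2\oplus E_x\longrightarrow\R\oplus\R^{k+1},\qquad(z',z'',v)\longmapsto(z',\,z''f(x)+v)$$
show that $\R\oplus E$ is trivial, and identify $S(\R^2\oplus E)$ with $S^k\times S^{k+1}$. The constant sections given by $(-1,0)$ and $(1,0)$ become $S^k\times\{\text{south pole}\}$ and $S^k\times\{\text{north pole}\}$. The one given by $(0,1)$ becomes the graph of $f$, viewed as a map into the equator.

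Remove a small open ball about the south pole from $S^{k+1}$. Identify the remainder $O(k{+}1)$-equivariantly with $D^{k+1}$, so that the equator has radius $1/2$. Surgery on the first section with the product framing now produces $(S^k\times D^{k+1})\cup(D^{k+1}\times S^k)=S^{2k+1}$, and in this sphere the other two sections are the components of $L_m$.
\end{proof}

\section{Metrics on the fibre}
\label{sec:metrics}

From here on $k\ge2$ is arbitrary. We write $ds_n^2$ for the unit round metric, and regard Ricci tensors and Hessians as self-adjoint endomorphisms. If such an endomorphism is lowered by at most $\epsilon$, then by the min-max principle so is each of its ordered eigenvalues.

The Ricci endomorphism of a warped product $g_N+\phi^2ds_n^2$ on $N\times S^n$ preserves the two factors. With $\Delta=\operatorname{tr}\Hess$ on $N$, it equals
\begin{equation}
\label{eq:warp}
Ric(g_N)-n\frac{\Hess\phi}{\phi}\ \text{ on }TN,\qquad
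-\frac{\Delta\phi}{\phi}+(n-1)\frac{1-|d\phi|^2}{\phi^2}\ \text{ on }TS^n;
\end{equation}
see \cite[9.106]{Be}.

Let $O(k)$ act on $S^{k+1}=\{(z,v)\in\R^2\oplus\R^k : |z|^2+|v|^2=1\}$ through the variable $v$. Fix distinct points $z_1,\dots,z_r$ on the fixed circle $\{v=0\}$. We begin with the round case of the Gromov--Lawson--Wolfson neck, in a form which keeps the symmetry visible.

\begin{lemma}
\label{lem:neck}
There are disjoint round balls about the $z_i$ such that the complement $F$ of their interiors has a metric $h_0=w^2ds^2_{k+1}$ with $Ric_2>0$, where $w$ is positive and $O(k)$-invariant. Near each boundary component $h_0=dt^2+ds_k^2$, with $O(k)$ fixing $t$ and acting linearly on $S^k\subset\R\oplus\R^k$.
\end{lemma}

\begin{proof}
Parametrise $S^{k+1}\setminus\{\pm z_i\}$ by $(t,y)\mapsto(\tanh t)z_i+y/\cosh t$, where $t\in\R$ and $y$ is a unit vector in $z_i^\perp\cong\R\oplus\R^k$. The round metric becomes
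\begin{equation}
\label{eq:conf}
e^{-2u(t)}(dt^2+ds_k^2)
\end{equation}
with $u=\log\cosh t$. Choose $t_0>0$ so that the $r$ regions $\{t\ge t_0\}$ are disjoint, and fix $c\in(\tanh t_0,1)$. Modify $u$ smoothly beyond $t_0$, by letting $u'$ level off below $c$ and then decrease slowly to zero. We can thus arrange that
$$0\le u'\le c\quad\text{and}\quad u''>-\tfrac13(1-c^2)\qquad\text{on }[t_0,\infty),$$
and that $u$ is constant on $[T-1,\infty)$ for some $T$.

The first two derivatives of $e^{-u}$ with respect to arclength are $-u'$ and $-e^uu''$. So by \eqref{eq:warp}, the Ricci eigenvalues of \eqref{eq:conf} are $e^{2u}$ times
$$ku''\quad\text{(once)}\qquad\text{and}\qquad u''+(k-1)(1-u'^2)\quad\text{($k$ times)}.$$
For $t\ge t_0$ the second number is positive, and the sum of the two is
$$(k+1)u''+(k-1)(1-u'^2)>\tfrac13(2k-4)(1-c^2)\ge0.$$
Hence $Ric_2>0$. Make this same modification at each $z_i$, remove the open balls $\{t>T\}\cup\{z_i\}$, and multiply the whole metric by $e^{2u(T)}$.
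\end{proof}

Suppose that an orthogonal group acts isometrically on a compact Riemannian manifold $(Q,h)$. Write $\xi^*$ for the vector field generated by a skew-symmetric matrix $\xi$, and $\|\xi\|$ for the operator norm. We measure the size of the orbits by
$$\ell(h):=\max\{\,|\xi^*(q)|_h : q\in Q,\ \|\xi\|\le1\,\}.$$
The next proposition is the key step.

\begin{proposition}
\label{prop:thin}
There are constants $\delta,\Lambda>0$ and a smooth family $h_s$, $s\ge0$, of $O(k)$-invariant metrics on $F$, starting at $h_0$, such that:
\begin{enumerate}
\item[(a)] $Ric_2(h_s)\ge\delta$ and $Ric(h_s)\ge-\Lambda$ for all $s$;
\item[(b)] $\ell(h_s)\to0$ as $s\to\infty$;
\item[(c)] near each boundary component $h_s=dt^2+\gamma_s$, where $\gamma_s$ is an $O(k)$-invariant metric on $S^k$ with $Ric(\gamma_s)\ge\delta$ and $\ell(\gamma_s)\le1$, and $\gamma_0=ds_k^2$.
\end{enumerate}
\end{proposition}

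\begin{proof}
Choose $\delta,K>0$ so that $Ric_2(h_0)\ge2\delta$ and all sectional curvatures of $h_0$ lie in $[-K,K]$. Then fix $\eta\in(0,1)$ with $2kK\eta\le\delta$.

The map $(z,v)\mapsto(z,v/|v|)$ identifies the dense subset $F\cap\{v\ne0\}$ with $N\times S^{k-1}$ for a surface $N$. On this subset $h_0=g_N+\psi^2ds_{k-1}^2$, where $\psi=w|v|$. Define
$$h_s:=g_N+\phi^2ds^2_{k-1},\qquad\phi=\chi(\psi),\qquad\chi(x)=x(1+sx^2)^{-\eta/2}.$$
To see that $h_s$ extends over $\{v=0\}$, write $(1+x)^{-\eta}-1=x\beta(x)$, with $\beta$ smooth for $x>-1$. Since $|v|^4ds^2_{k-1}=|v|^2|dv|^2-\langle v,dv\rangle^2$, we have
$$h_s-h_0=s\,w^4\beta(sw^2|v|^2)\bigl(|v|^2|dv|^2-\langle v,dv\rangle^2\bigr).$$
This tensor is smooth on $F$, depends smoothly on $s$, and vanishes where $v=0$. So the $h_s$ form a smooth family of invariant metrics on $F$. By continuity, it is enough to prove the estimates where $v\neq0$.

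(a) Put
$$\kappa(x):=\frac{x\chi'(x)}{\chi(x)}=1-\eta\frac{sx^2}{1+sx^2}\in[1-\eta,1].$$
For $x\ge0$, the derivative $\chi'=\kappa\cdot(1+sx^2)^{-\eta/2}$ is a product of positive non-increasing functions, so $\chi''\le0$. The eigenvalues of $-\Hess\psi/\psi$ are sectional curvatures of $h_0$, namely of planes spanned by a vector from each factor, so they lie in $[-K,K]$. Therefore
$$\frac{\Hess\phi}{\phi}=\kappa(\psi)\frac{\Hess\psi}{\psi}+\frac{\chi''(\psi)}{\phi}\,d\psi\otimes\nabla\psi\le\frac{\Hess\psi}{\psi}+K\eta.$$
As $\phi\le\psi$ and $0<\kappa\le1$, we also have
$$\frac{1-|d\phi|^2}{\phi^2}=\frac1{\phi^2}-\kappa(\psi)^2\frac{|d\psi|^2}{\psi^2}\ge\frac{1-|d\psi|^2}{\psi^2}.$$
Now apply \eqref{eq:warp} with $n=k-1$. Passing from $h_0$ to $h_s$ lowers the first block by at most $(k-1)K\eta$, and the second, which is a scalar, by at most $2K\eta$. So each ordered Ricci eigenvalue drops by at most $kK\eta$. Since $Ric(h_0)\ge-kK$, this proves (a) with $\Lambda=2kK$.

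(b) The orbits are round spheres of radius $\phi$, so
$$\ell(h_s)\le\max\phi\le s^{-\eta/2}(\max\psi)^{1-\eta}\longrightarrow0.$$

(c) On a collar where $h_0=dt^2+ds_k^2$, the orbit radius $\psi$ is at most 1 and independent of $t$. Hence $h_s=dt^2+\gamma_s$ there, with $\ell(\gamma_s)\le1$. The Ricci eigenvalues of this product are $0$ and those of $\gamma_s$, so (a) gives $Ric(\gamma_s)\ge\delta$.
\end{proof}

\section{Surgery on sections}
\label{sec:surgery}

Let $P$ be a principal $O(n)$-bundle with connection $\theta$ over a closed Riemannian manifold $(B,\check g)$. Let $O(n)$ act isometrically on a compact manifold $(Q,h)$, possibly with boundary. The {\it connection metric} $\nu(\check g,h,\theta)$ on $P\times_{O(n)}Q$ equals $h$ on the fibres and the lift of $\check g$ on the horizontal spaces, and makes the two orthogonal. We need two standard lemmas. The first is proved in the Appendix.

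\begin{lemma}
\label{lem:conn}
There is a constant $C=C(\check g,\theta)$, independent of $(Q,h)$, such that whenever $\ell(h)\le1$ we have, in operator norm,
$$\bigl\|Ric(\nu(\check g,h,\theta))-Ric(\check g)\oplus Ric(h)\bigr\|\le C\,\ell(h).$$
A single constant serves for all $\theta$ in a compact line segment of connections.
\end{lemma}

\begin{lemma}
\label{lem:path}
If $g_\tau$, $\tau\in[0,1]$, is a piecewise smooth path of Ricci positive metrics on a closed manifold $Y$, then a cylinder $[0,R]\times Y$ has a metric with $Ric_2>0$ which equals $dt^2+g_0$ near one end and $dt^2+g_1$ near the other.
\end{lemma}

\begin{proof}
Reparametrise the path to be smooth and constant near its ends, and consider $dt^2+g_{t/R}$. The $t$-derivatives of its coefficients are $O(1/R)$, so its Ricci endomorphism is $0\oplus Ric(g_{t/R})+O(1/R)$. By compactness $Ric(g_\tau)$ has a positive lower bound, so any sufficiently large $R$ will do.
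\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
Let $z_1,\dots,z_r$ define the sections, and take $F$, $h_s$, $\gamma_s$, $\delta$ and $\Lambda$ from \S\ref{sec:metrics}. Let $P$ be the orthonormal frame bundle of $E$, with any connection $\theta$. Then
$$Z:=P\times_{O(k)}F\ \subset\ P\times_{O(k)}S^{k+1}=S(\R^2\oplus E)$$
is the complement of open tubular neighbourhoods of the sections. Each boundary component of $Z$ is a normal sphere bundle $Y=S(\R\oplus E)$. After a homotopy, the given framing of the corresponding section is an isometric trivialisation of $\R\oplus E$. It identifies $Y$ with $S^p\times S^k$, and the surgery attaches $D^{p+1}\times S^k$ by this identification.
\medskip

\noindent$\bullet$ {\it The exterior.}
Choose $a>0$ so small that $\check g=a^2ds_p^2$ has $Ric(\check g)\ge\Lambda+\delta$. By Proposition \ref{prop:thin}(a), for every $s$ the sum of any two eigenvalues of $Ric(\check g)\oplus Ric(h_s)$ is at least $\delta$. Let $C=C(\check g,\theta)$, and use Proposition \ref{prop:thin}(b) to fix $\sigma$ with
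$$\ell(h_\sigma)\le1\qquad\text{and}\qquad C\,\ell(h_\sigma)<\delta/2.$$
By Lemma \ref{lem:conn}, the metric $\nu(\check g,h_\sigma,\theta)$ on $Z$ has $Ric_2>0$. Near each boundary component it is the product $dt^2+\nu(\check g,\gamma_\sigma,\theta)$. We now treat the boundary components one at a time.
\medskip

\noindent$\bullet$ {\it The transition.}
The connection $\theta$ induces a metric connection $\theta_0$ on $\R\oplus E$, trivial on the first summand, which defines the same horizontal spaces in $Y$. The framing defines a flat metric connection $\theta_1$ on $\R\oplus E$. For $\rho\in(0,1]$, follow in turn these three paths of metrics on $Y$:
\begin{align*}
&\text{(i)}&&\nu(\check g,\ \tau^2\gamma_\sigma,\ \theta),&&\tau\text{ from }1\text{ to }\rho;\\
&\text{(ii)}&&\nu(\check g,\ \rho^2\gamma_s,\ \theta),&&s\text{ from }\sigma\text{ to }0;\\
&\text{(iii)}&&\nu(\check g,\ \rho^2ds_k^2,\ (1-\tau)\theta_0+\tau\theta_1),&&\tau\text{ from }0\text{ to }1.
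\end{align*}
In (iii) the fibre is round and the structure group is $O(k{+}1)$. In the identification given by the framing, the final metric is the product $a^2ds_p^2+\rho^2ds_k^2$.

Along all three paths, both base and fibre have $Ric\ge\delta$, by Proposition \ref{prop:thin}(c). Along (i), the error in Lemma \ref{lem:conn} is at most $C\ell(h_\sigma)<\delta/2$, whatever the value of $\rho$. Along (ii) and (iii) the fibres have $\ell\le\rho$, so the error is $O(\rho)$. Thus for small $\rho$ the whole path is Ricci positive. Fix such a $\rho$, and attach to $Z$ the cylinder provided by Lemma \ref{lem:path}.
\medskip

\noindent$\bullet$ {\it The cap.}
Choose a smooth concave function $b(t)$ on an interval $[0,t_1]$, equal to $\frac a2\sin(2t/a)$ near $0$ and to $a$ near $t_1$. Give $D^{p+1}\times S^k$ the metric
$$dt^2+b^2(t)ds_p^2+\rho^2ds_k^2.$$
Near $t=0$ this is a product of round metrics. For $t>0$ we have $b''\le0$ and $0\le b'<1$, so by \eqref{eq:warp} the Ricci eigenvalue in the $t$-direction is non-negative and all the others are positive. Hence $Ric_2>0$.
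\medskip

The metrics on the exterior, the cylinders and the caps are products near their boundaries, and the boundary metrics match. They therefore form a smooth metric with $Ric_2>0$ on the surgered manifold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $M\sharp\Sigma$ as a connected sum as in Proposition \ref{prop:top}. By Proposition \ref{prop:links} and Theorem \ref{thm:sections} with $p=k=2j$, each summand carries a metric with $Ric_2>0$. By Theorem \ref{thm:sum}, so does $M\sharp\Sigma$.
\end{proof}

\appendix

\section{Appendix}

We deduce Lemma \ref{lem:conn} from O'Neill's formulas. The point to check is that the error terms involve only the lengths of action fields, and no derivatives of $h$.

\begin{proof}[Proof of Lemma \ref{lem:conn}]
The projection to $B$ is a Riemannian submersion with totally geodesic fibres \cite[9.59]{Be}. Let $A$ be its O'Neill tensor, $X$ a horizontal unit vector, $U$ a vertical unit vector, and $\{e_i\}$ a horizontal orthonormal frame. By \cite[9.36]{Be},
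\begin{align*}
Ric(X,X)&=Ric(\check g)(X,X)-2\sum_i|A_Xe_i|^2,\\
Ric(U,U)&=Ric(h)(U,U)+\sum_{i,l}\langle A_{e_i}e_l,U\rangle^2,\\
|Ric(X,U)|&=\Bigl|\sum_i\langle(\nabla_{e_i}A)_{e_i}X,U\rangle\Bigr|.
\end{align*}
Extend $X$ and the $e_i$ as horizontal lifts of vector fields on $B$ whose covariant derivatives vanish at the base point under consideration.

A section $\xi$ of the adjoint bundle of $P$ generates a vertical field $\xi^*$ with $|\xi^*|\le\|\xi\|\,\ell(h)$. If $\Omega$ is the curvature of $\theta$, with a suitable sign convention, then
$$A_{e_i}X=\tfrac12[e_i,X]^{\mathrm{vert}}=\tfrac12\Omega(e_i,X)^*.$$
So the sums in the first two formulas are at most a dimensional constant times $\|\Omega\|^2\ell(h)^2$.

The flow of $e_i$ is parallel transport, so $[e_i,\xi^*]=(D_{e_i}\xi)^*$, where $D$ is the covariant derivative induced by $\theta$. Since the fibres are totally geodesic, $\nabla_{\xi^*}e_i$ is horizontal. Hence the vertical part of $\nabla_{e_i}\xi^*$ is $(D_{e_i}\xi)^*$. Over our base point, $\nabla_{e_i}e_i$ and $\nabla_{e_i}X$ are vertical. For vertical $V$ we have $A_V=0$, and $A_{e_i}V$ is horizontal. It follows that
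$$\langle(\nabla_{e_i}A)_{e_i}X,U\rangle=\langle\nabla_{e_i}(A_{e_i}X),U\rangle=\tfrac12\bigl\langle\bigl((D_{e_i}\Omega)(e_i,X)\bigr)^*,U\bigr\rangle.$$
So the third sum is at most a dimensional constant times $\|D\Omega\|\,\ell(h)$. The norms $\|\Omega\|$ and $\|D\Omega\|$ depend only on $\check g$ and $\theta$, and are uniformly bounded along a compact segment of connections. As $\ell(h)\le1$, the lemma follows.
\end{proof}

\end{document}
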